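\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Delusions of Grandeur and Their Equilibrium\\ (in Fewer Steps)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Howes, Urgun, and Whitmeyer show that a tournament among overconfident Brownian
searchers has a unique regular drawdown equilibrium, and that optimism raises
both the level and the variance of output. We give a short, self-contained proof
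of these results. It rests on one application of It\^o's formula and two
rearrangements of a scalar differential equation. The proof does not use the
original finite-stopping condition, and so covers every perceived drift below
the cost of search.
\end{abstract}

\begin{center}
\begin{minipage}{0.78\textwidth}
\hrule\vspace{0.7em}\footnotesize
Men are much more likely to discover easier and readier methods of attaining any
object, when the whole attention of their minds is directed towards that single
object, than when it is dissipated among a great variety of things.
\par\vspace{0.3em}\hfill---\,\citet[Book I, Ch.~I]{Smith}
\par\vspace{0.5em}\hrule
\end{minipage}
\end{center}

\section{Introduction}

An optimist decides when to quit under one probability law and is ranked under
another. \citet{HUW}, henceforth HUW, build a tournament on this discrepancy.
Each agent pays to explore a Brownian path that she wrongly believes to drift
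upward, keeps the best point she has visited, and cares about its quality and its
rank. Their main theorem (Theorem~3.2 in their paper) states that exactly one
regular drawdown equilibrium exists and identifies it with the solution of a
scalar differential equation. They deduce that more optimism means more output,
more dispersion, and longer search (their Theorem~4.3 and Proposition~4.4).

The original proof of the main theorem has two halves. The probabilistic half
pastes a value function across the stopping boundary and verifies it with the
local-time-on-surfaces formula of \citet{Peskir07}. It gets integrability from a
formula of \citet{Lehoczky} and an auxiliary boundary-value problem. The analytic
half traps approximate solutions in a box, extracts a limit by the
Arzel\`a--Ascoli theorem and diagonalization, and obtains the terminal condition
and uniqueness from a lower bound on the derivative of the vector field. Three
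observations let us do without these steps.

First, \textbf{the value function need not be pasted.} The formula for it inside
the continuation region lies above the stopping payoff outside that region too.
Used everywhere, it is smooth, so the ordinary It\^o formula verifies optimality.
The same lemma, applied to two other functions, gives the distribution of output
and the mean duration of search.

Second, \textbf{the tournament raises an agent's tolerance for setbacks by no
more than the rank utility she has left to win.} This bound is read off the sign
of one factor in the equation. It delivers existence and the terminal condition
together, through a monotone limit.

Third, \textbf{the equation is monotone once written in logarithms.} If one
solution is ever above another, their ratio increases from then on, so they
cannot share a positive limit. This single argument gives both uniqueness and the
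comparative statics.

We recover the three results of HUW in full. We also find that their
finite-stopping condition, which restricts optimism and rank incentives jointly,
can be dropped. A regular drawdown equilibrium exists if and only if the
perceived drift is below the flow cost, and it is then unique.

After a review of earlier work in \S\ref{sec:related}, we set out the tournament
in \S\ref{sec:model}, the main theorem in \S\ref{sec:eq}, and its consequences in
\S\ref{sec:cs}. Appendices~\ref{app:A} and~\ref{app:B} contain the proofs.

\subsection{Related Work}\label{sec:related}

The closest work is HUW, whose proof is the only earlier one we know. The model
and the results are theirs, apart from the wider range of drifts and the bound in
our second observation. We also keep several of their devices: the hazard
coordinate, the formula for the value in the continuation region, the derivation
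of the boundary equation from regularity, approximation by finite terminal
problems, and the idea of comparing two drifts at a crossing point. Our
contribution is the shorter route through these objects.

The single-agent problem belongs to the literature on optimally stopping a
maximum, where differential equations for the boundary are
standard.\footnote{See \citet{DSS}, \citet{Peskir98}, and \citet{Obloj}.
\citet{UY} develop the interpretation as search over correlated alternatives.}
Our first observation is an instance of the method of \citet{CHO}. They solve
stopping problems for local time by bounding the payoff, path by path, with a
local martingale that touches it at the optimal time.

The law of the maximum at a drawdown time is due to \citet{Lehoczky}. Like HUW,
we rederive it from a martingale of the type introduced by \citet{AY}.
\citet{OY} give such a derivation, and they also record the second-moment
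identity for the drawdown from which we get the mean duration of
search.\footnote{HUW compute this mean by expanding a joint Laplace transform of
\citet{ALL}.} Our variance comparison is the usual argument for the dispersive
order.\footnote{See \citet[Section~3.B]{SS}.}

None of these results is assumed below. We use only textbook facts: It\^o's
formula and isometry, the convergence theorems for integrals, uniqueness of
Laplace transforms, and local existence, uniqueness, and continuation for
ordinary differential equations.

\section{Model}\label{sec:model}

The setting is that of HUW, except that the perceived drift \(\mu\) may be any
real number. Fix a volatility \(\sigma>0\), a flow cost \(c>0\), and a rank
utility \(y\in C^2([0,1])\) with \(y'>0\) and \(y''\le0\). For \(m,z\ge0\), an
agent's current option, best option, and drawdown under \(\PP^\mu_{m,z}\) are
\[
X_t=m-z+\mu t+\sigma W_t,\qquad
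M_t=m\vee\sup_{s\le t}X_s,\qquad
D_t=M_t-X_t,
\]
where \(W\) is a standard Brownian motion. We omit the subscript when
\((m,z)=(0,0)\). Agents optimize under \(\PP^\mu\), while outcomes are generated
by \(\PP^0\).

An agent who conjectures that outcomes have distribution function \(K\) on
\([0,\infty)\) faces the prize \(\phi_K(m)\coloneqq m+y(K(m))\). Her value is
\[
V^\mu_K(m,z)\coloneqq\sup_\tau\E^\mu_{m,z}\left[\phi_K(M_\tau)-c\tau\right].
\]
The supremum runs over \emph{admissible} stopping times, those for which \(\tau\)
and \(\phi_K(M_\tau)^+\) have finite means.

Let \(\DD\) be the set of positive \(C^1\) functions on \([0,\infty)\) that have
a limit in \((0,\infty)\). Such functions are bounded and bounded away from zero,
so these are exactly the equilibrium boundaries that HUW allow. For
\(d\in\DD\), put
\[
\tau_d\coloneqq\inf\{t\ge0\colon D_t\ge d(M_t)\},\qquad
C_d\coloneqq\{(m,z)\colon m\ge0,\ 0<z<d(m)\}.
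\]
Given \(K\) with \(\phi_K\in C^1\), we call \(d\) a \emph{regular optimal
drawdown boundary} if two conditions hold. First, \(\tau_d\) is admissible and
attains \(V=V^\mu_K\) whenever \(0\le z<d(m)\). Second, \(V\) is \emph{regular}:
it is \(C^{1,2}\) on \(C_d\), it and the derivatives in \eqref{eq:fit} and
\eqref{eq:reflect} extend continuously to the boundary, and
\begin{gather}
\tfrac{\sigma^2}{2}V_{zz}-\mu V_z=c\quad\text{on }C_d,\label{eq:hjb}\\
V(m,d(m))=\phi_K(m),\qquad V_z(m,d(m)^-)=0,\label{eq:fit}\\
V_m(m,0^+)+V_z(m,0^+)=0.\label{eq:reflect}
\end{gather}

\begin{definition}
A pair \((K,d)\) with \(\phi_K\in C^1\) and \(d\in\DD\) is a \emph{regular
drawdown equilibrium} at \(\mu\) if \(d\) is a regular optimal drawdown boundary
given \(K\), and \(K(m)=\PP^0(M_{\tau_d}\le m)\) for all \(m\ge0\).
\end{definition}

The parameters \(\mu\), \(c\), and \(\sigma\) enter the analysis through one
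function,
\[
g_\mu(x)\coloneqq\frac{2c}{\sigma^2}\int_0^xe^{-2\mu s/\sigma^2}\,ds,
\qquad x\in\R,
\]
which equals \(\frac c\mu(1-e^{-2\mu x/\sigma^2})\) when \(\mu\ne0\). It is
strictly increasing in \(x\), has the sign of \(x\), and satisfies
\(\frac{\sigma^2}{2}g_\mu'+\mu g_\mu=c\). For \(x>0\), it is strictly decreasing
in \(\mu\). The equation \(g_\mu(x)=1\) has a root if and only if \(\mu<c\). We
denote this root by \(\bar d_\mu\). It is increasing in \(\mu\), and for
\(\mu\neq0\) it equals \(\frac{\sigma^2}{2\mu}\log\frac{c}{c-\mu}\).

HUW assume that \(\mu\) lies in
\[
\mathcal M\coloneqq\{\mu\in(0,c)\colon\mu\alpha_\mu<c\},
\qquad\text{where}\qquad
\alpha_\mu\coloneqq1+y'(0)/\bar d_\mu.
\]
For such \(\mu\), the number
\(d_\mu^+\coloneqq\frac{\sigma^2}{2\mu}\log\frac{c}{c-\mu\alpha_\mu}\) is well
defined and satisfies \(g_\mu(d_\mu^+)=\alpha_\mu\).

\section{Equilibrium Characterization}\label{sec:eq}

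Equilibrium asks for consistency and for optimality, and each amounts to one
equation. We take consistency first. For \(d\in\DD\), let
\(A_d(m)\coloneqq\int_0^m dr/d(r)\).

\begin{lemma}\label{lem:law}
If \(d\in\DD\), then under \(\PP^0\) the time \(\tau_d\) is almost surely finite
and \(A_d(M_{\tau_d})\) is exponential with mean one. Thus, \(M_{\tau_d}\) has
distribution function \(1-e^{-A_d}\).
\end{lemma}

Appendix~\ref{app:law} proves the lemma. As for optimality,
Proposition~\ref{prop:best} shows that \(d\in\DD\) is a regular optimal drawdown
boundary given \(K\) if and only if
\begin{equation}\label{eq:boundary}
\phi_K'(m)=\left(1-d'(m)\right)g_\mu(d(m))\qquad\text{for all }m\ge0.
\end{equation}
Following HUW, we combine the two equations by indexing agents by \(t=A_d(m)\).
The drawdown \(\delta(t)\) tolerated at rank \(1-e^{-t}\) then obeys
\begin{equation}\label{eq:ode}
\delta'(t)=\delta(t)-\frac{\delta(t)+b(t)}{g_\mu(\delta(t))},
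\qquad\text{where}\qquad b(t)\coloneqq e^{-t}y'(1-e^{-t})>0.
\end{equation}

\begin{theorem}\label{thm:main}
Fix \(\mu<c\).
\begin{enumerate}
\item[(i)] Equation \eqref{eq:ode} has exactly one positive \(C^1\) solution
\(\delta_\mu\) on \([0,\infty)\) with
\(\lim_{t\to\infty}\delta_\mu(t)=\bar d_\mu\).
\item[(ii)] There is exactly one regular drawdown equilibrium \((K_\mu,d_\mu)\)
at \(\mu\). With \(m_\mu(t)\coloneqq\int_0^t\delta_\mu(s)\,ds\), it is given by
\[
K_\mu(m_\mu(t))=1-e^{-t}\qquad\text{and}\qquad d_\mu(m_\mu(t))=\delta_\mu(t).
\]
In particular, the quantile map \(t\mapsto K_\mu^{-1}(1-e^{-t})\) has derivative
\(\delta_\mu\).
\item[(iii)] For all \(t\ge0\),
\begin{equation}\label{eq:bounds}
\bar d_\mu\le\delta_\mu(t)\le\bar d_\mu+y(1)-y(1-e^{-t}).
\end{equation}
If \(\mu\in\mathcal M\), then also \(\delta_\mu(t)\le d_\mu^+\).
\end{enumerate}
For \(\mu\ge c\), there is no regular drawdown equilibrium.
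\end{theorem}

The case \(\mu\in\mathcal M\) contains Theorem~3.2 of HUW. The proof, in
Appendix~\ref{app:main}, turns on two ways of rewriting \eqref{eq:ode}:
\begin{align}
\delta'+b&=(\delta+b)\left(1-\frac1{g_\mu(\delta)}\right),\label{eq:sign}\\
(\log\delta)'&=1-\frac{1+b/\delta}{g_\mu(\delta)}.\label{eq:log}
\end{align}
The first says that \(\delta'+b\) has the sign of \(\delta-\bar d_\mu\). A
tolerance below \(\bar d_\mu\) therefore never recovers, and a tolerance above
\(\bar d_\mu\) falls no faster than rank utility rises. These are the two bounds
in \eqref{eq:bounds}. In the second, the fraction is strictly decreasing in
\(\delta\) and strictly increasing in \(\mu\), which is all we need to compare
solutions.

\section{Comparative Statics}\label{sec:cs}

We now vary the perceived drift and evaluate outcomes under \(\PP^0\). The
argument that gives uniqueness also orders the equilibria.

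\begin{lemma}\label{lem:mono}
If \(\mu_1<\mu_2<c\), then \(\delta_{\mu_1}(t)<\delta_{\mu_2}(t)\) for all
\(t\ge0\).
\end{lemma}

Write \(\tau_\mu\coloneqq\tau_{d_\mu}\) and \(M_\mu\coloneqq M_{\tau_\mu}\).
Because \(\delta_\mu\) is the slope of the quantile map, optimism widens the gap
in output between any two ranks. The gap to the bottom rank governs the level of
output, and the gap between two random ranks governs its variance.

\begin{theorem}\label{thm:cs}
If \(\mu_1<\mu_2<c\), then under \(\PP^0\),
\[
M_{\mu_2}\succeq_{\mathrm{FOSD}}M_{\mu_1}
\qquad\text{and}\qquad
\operatorname{Var}^0(M_{\mu_2})>\operatorname{Var}^0(M_{\mu_1}).
\]
\end{theorem}

The additional output takes additional time.

\begin{proposition}\label{prop:time}
For \(\mu<c\), we have
\(\E^0[\tau_\mu]=\sigma^{-2}\int_0^\infty\delta_\mu(t)^2e^{-t}\,dt\), and this
quantity is strictly increasing in \(\mu\).
\end{proposition}

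For drifts in \(\mathcal M\), these statements are Lemma~4.1, Theorem~4.3, and
Proposition~4.4 of HUW. Since \(\mu_1=0\) is now allowed, they also compare an
optimistic population with one whose beliefs are correct.

\appendix

\section{Equilibrium Characterization
\texorpdfstring{(Section~\ref{sec:eq}) }{}Proofs}\label{app:A}

\subsection{Two Auxiliary Results}

The first result contains all the stochastic calculus that we use.

\begin{lemma}\label{lem:ito}
Let \(\mu\in\R\), \(\kappa\ge0\), and \(d\in\DD\). Let
\(U\in C^{1,2}([0,\infty)\times\R)\) be bounded below on \(\{z\ge0\}\), with
\(U_z\) bounded on \(C_d\), and suppose that
\[
\tfrac{\sigma^2}{2}U_{zz}-\mu U_z=\kappa\quad\text{everywhere},
\qquad
U_m+U_z=0\quad\text{on }\{z=0\}.
\]
Start from \((m,z)\) with \(0\le z\le d(m)\). Then \(\tau_d\) has finite mean,
and every stopping time \(\tau\) with finite mean satisfies
\[
\E^\mu_{m,z}\left[U(M_\tau,D_\tau)-\kappa\tau\right]\le U(m,z),
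\]
with equality for \(\tau=\tau_d\).
\end{lemma}

\begin{proof}
The events \(\{X_{n-1}-X_n>\sup d\}\), \(n\ge1\), are independent and have the
same positive probability, and the \(n\)th forces \(\tau_d\le n\). Hence,
\(\tau_d\) has finite mean.

The process \(M\) is continuous and nondecreasing, and it grows only when
\(D=0\). In It\^o's formula,\footnote{One continuous derivative in \(m\) suffices
because \(M\) has finite variation; see \citet[Ch.~IV, Theorem~3.3 and the
remarks after it]{RY}.} the term \((U_m+U_z)\,dM\) therefore vanishes, leaving
\[
U(M_t,D_t)-\kappa t-U(m,z)=I_t\coloneqq-\sigma\int_0^tU_z(M_s,D_s)\,dW_s.
\]
On \([0,\tau]\), the local martingale \(I\) is bounded below by a constant minus
the integrable variable \(\kappa\tau\). Fatou's lemma along a localizing sequence
gives \(\E^\mu_{m,z}[I_\tau]\le0\). On \([0,\tau_d]\), the integrand is bounded.
Since \(\tau_d\) has finite mean, \(I_{\tau_d}\) is square integrable with mean
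zero.
\end{proof}

From these starting points, continuity of paths gives
\(D_{\tau_d}=d(M_{\tau_d})\). We use this in each application of the lemma.

\begin{proposition}\label{prop:best}
Let \(\mu\in\R\), \(d\in\DD\), and \(\phi_K\in C^1\). Then \(d\) is a regular
optimal drawdown boundary given \(K\) if and only if \eqref{eq:boundary} holds.
\end{proposition}

\begin{proof}
On both sides of the boundary, define
\[
U(m,z)\coloneqq\phi_K(m)+\int_0^{d(m)-z}g_\mu(x)\,dx.
\]
Since \(g_\mu(x)\) has the sign of \(x\), the integral is nonnegative whatever
the sign of its upper limit. Thus, \(U\ge\phi_K\ge y(0)\) everywhere. The
function \(U\) is \(C^{1,2}\), and \(U_z=-g_\mu(d(m)-z)\) is bounded on \(C_d\).
It satisfies \eqref{eq:fit}, and it satisfies the equation in \eqref{eq:hjb}
everywhere because \(\frac{\sigma^2}{2}g_\mu'+\mu g_\mu=c\). Finally,
\[
U_m(m,0)+U_z(m,0)=\phi_K'(m)-(1-d'(m))g_\mu(d(m)),
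\]
so \(U\) satisfies \eqref{eq:reflect} exactly when \eqref{eq:boundary} holds.

Suppose \(V^\mu_K\) is regular. For each \(m\), the functions
\(V^\mu_K(m,\cdot)\) and \(U(m,\cdot)\) solve the same linear second-order
equation \eqref{eq:hjb}, with the same value and slope at \(d(m)\). So
\(V^\mu_K=U\) on \(C_d\), and \eqref{eq:reflect} yields \eqref{eq:boundary}.

Conversely, suppose \eqref{eq:boundary} holds, and let \(0\le z\le d(m)\). By
Lemma~\ref{lem:ito} with \(\kappa=c\), every admissible \(\tau\) satisfies
\[
\E^\mu_{m,z}\left[\phi_K(M_\tau)-c\tau\right]
\le\E^\mu_{m,z}\left[U(M_\tau,D_\tau)-c\tau\right]\le U(m,z).
\]
The time \(\tau_d\) has finite mean and makes both inequalities equalities. It is
therefore admissible and optimal, and \(V^\mu_K=U\) for \(0\le z\le d(m)\). In
particular, \(V^\mu_K\) is regular.
\end{proof}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:law}}{Lemma 3.1}}
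\label{app:law}

\begin{proof}
For \(\lambda>0\), let
\(U(m,z)\coloneqq e^{-\lambda A_d(m)}\left(1+\lambda z/d(m)\right)\). This
function is affine in \(z\) and positive for \(z\ge0\), and
\(U_z=\lambda e^{-\lambda A_d(m)}/d(m)=-U_m(m,0)\) is bounded.
Lemma~\ref{lem:ito} with \(\mu=\kappa=0\) shows that \(\tau_d\) is finite and
\[
(1+\lambda)\,\E^0\left[e^{-\lambda A_d(M_{\tau_d})}\right]=U(0,0)=1.
\]
So \(A_d(M_{\tau_d})\) has the Laplace transform of the exponential law with mean
one. The last assertion follows because \(A_d\) is strictly increasing.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 3.2}}
\label{app:main}

We use three claims. The first matches equilibria with solutions of
\eqref{eq:ode}, the second constructs a solution, and the third compares
solutions.

\begin{claim}\label{cl:reduce}
For any \(\mu\in\R\), the formulas in part (ii) define a bijection from the
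solutions of \eqref{eq:ode} in \(\DD\) to the regular drawdown equilibria. The
limit \(L\) of any such solution satisfies \(g_\mu(L)=1\).
\end{claim}

\begin{proof}
For \(d\in\DD\), the map \(A_d\) is an increasing diffeomorphism of
\([0,\infty)\). Let \(m_d\) be its inverse, and put
\(\delta\coloneqq d\circ m_d=m_d'\). The map \(d\mapsto\delta\) is a bijection of
\(\DD\): we recover \(d\) from \(m_d(t)=\int_0^t\delta(s)\,ds\) and
\(d=\delta\circ m_d^{-1}\).

By Lemma~\ref{lem:law} and Proposition~\ref{prop:best}, \((K,d)\) is an
equilibrium if and only if \(K=1-e^{-A_d}\), which makes \(\phi_K\) continuously
differentiable, and \eqref{eq:boundary} holds. For this \(K\), the function
\(\phi_K(m_d(t))=m_d(t)+y(1-e^{-t})\) has derivative \(\delta+b\). Evaluating
\eqref{eq:boundary} at \(m_d(t)\) and multiplying by \(m_d'=\delta>0\) therefore
turns it into \(\delta+b=(\delta-\delta')g_\mu(\delta)\), which is
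\eqref{eq:ode}.

If a solution tends to \(L\in(0,\infty)\), then \(\delta'\to L-L/g_\mu(L)\)
because \(b\to0\). Since \(\delta\) is bounded, this limit must be zero.
\end{proof}

\begin{claim}\label{cl:exist}
If \(\mu<c\), then \eqref{eq:ode} has a solution in \(\DD\) that satisfies
\eqref{eq:bounds}.
\end{claim}

\begin{proof}
Write \eqref{eq:ode} as \(\delta'=F(t,\delta)\), where \(F\) is \(C^1\) on
\([0,\infty)\times(0,\infty)\). For \(n\ge1\), solve it backward from
\(\delta_n(n)=\bar d_\mu\). By \eqref{eq:sign}, a solution that is ever below
\(\bar d_\mu\) decreases from then on, so \(\delta_n\ge\bar d_\mu\) to the left
of \(n\). Then \eqref{eq:sign} gives \(\delta_n'\ge-b\), and so
\[
\bar d_\mu\le\delta_n(t)\le\bar d_\mu+\int_t^\infty b(s)\,ds
=\bar d_\mu+y(1)-y(1-e^{-t}).
\]
These bounds keep \(\delta_n\) in a compact subset of \((0,\infty)\), so it is
defined on all of \([0,n]\).

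Solutions cannot cross, and \(\delta_{n+1}(n)\ge\bar d_\mu=\delta_n(n)\). Hence,
\(\delta_n\) increases pointwise to a function \(\delta\) on \([0,\infty)\). This
limit obeys the same bounds, so it tends to \(\bar d_\mu\). Bounded convergence
gives \(\delta(t)=\delta(0)+\int_0^tF(s,\delta(s))\,ds\), so \(\delta\) is a
\(C^1\) solution.
\end{proof}

\begin{claim}\label{cl:compare}
Let \(\mu_1\le\mu_2<c\), and let \(\delta_i\in\DD\) solve \eqref{eq:ode} at
\(\mu_i\). Then \(\delta_1\le\delta_2\). If \(\mu_1<\mu_2\), the inequality is
strict everywhere.
\end{claim}

\begin{proof}
Let \(r\coloneqq\log(\delta_1/\delta_2)\). By Claim~\ref{cl:reduce}, \(r\) tends
to \(\log(\bar d_{\mu_1}/\bar d_{\mu_2})\le0\). By \eqref{eq:log},
\[
r'=\frac{1+b/\delta_2}{g_{\mu_2}(\delta_2)}
-\frac{1+b/\delta_1}{g_{\mu_1}(\delta_1)}.
\]
Wherever \(r>0\), the first fraction has the larger numerator and the smaller
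denominator, so \(r'>0\). If \(r\) were ever positive, it would thus increase
forever, contrary to its limit. Hence, \(r\le0\). If \(\mu_1<\mu_2\), then
\(r'>0\) at any zero of \(r\) as well, which would make \(r\) positive just
afterward. So \(r<0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(\mu\ge c\), then \(g_\mu(L)=1\) has no root, and Claim~\ref{cl:reduce} rules
out an equilibrium. Let \(\mu<c\). By Claim~\ref{cl:exist}, and by
Claim~\ref{cl:compare} with \(\mu_1=\mu_2\), equation \eqref{eq:ode} has exactly
one solution in \(\DD\), and it satisfies \eqref{eq:bounds}. This proves (i), and
Claim~\ref{cl:reduce} gives (ii).

Finally, let \(\mu\in\mathcal M\). Since \(\delta_\mu\) is never below its limit,
it attains its maximum at some \(t^*\ge0\), where \(\delta_\mu'(t^*)\le0\).
Concavity of \(y\) gives \(b\le y'(0)\), so \eqref{eq:log} yields
\[
g_\mu(\delta_\mu(t^*))\le1+\frac{b(t^*)}{\delta_\mu(t^*)}
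\le\alpha_\mu=g_\mu(d_\mu^+).
\]
Thus, \(\delta_\mu\le d_\mu^+\), which completes (iii).
\end{proof}

\section{\texorpdfstring{Section~\ref{sec:cs}}{Section 4} Proofs}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
This is the strict case of Claim~\ref{cl:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
Let \(Z\) and \(Z'\) be independent exponential variables with mean one. By
Lemma~\ref{lem:law}, \(M_\mu\) has the law of \(m_\mu(Z)\), which is square
integrable because \(\delta_\mu\) is bounded. Integrating the inequality in
Lemma~\ref{lem:mono} gives
\[
m_{\mu_2}(t)-m_{\mu_2}(s)>m_{\mu_1}(t)-m_{\mu_1}(s)>0
\qquad\text{for }t>s\ge0.
\]
The case \(s=0\) gives stochastic dominance. The strict ranking of variances
follows from
\(2\operatorname{Var}^0(M_\mu)=\E\left[(m_\mu(Z)-m_\mu(Z'))^2\right]\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
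Apply Lemma~\ref{lem:ito} with zero drift, \(U(m,z)=z^2\), and
\(\kappa=\sigma^2\). Together with Lemma~\ref{lem:law}, it gives
\[
\sigma^2\E^0[\tau_\mu]=\E^0\left[d_\mu(M_\mu)^2\right]
=\int_0^\infty\delta_\mu(t)^2e^{-t}\,dt.
\]
The right-hand side is strictly increasing in \(\mu\) by Lemma~\ref{lem:mono}.
\end{proof}

\end{document}
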